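\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,cite}
\newtheorem{result}{Result}

\begin{document}

\title{Spherical thin shells in $F(R)$ gravity:\\ stability with a dynamical curvature scalar}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study all spherically symmetric linear perturbations of static thin shells joining two regions of constant curvature scalar in $F(R)$ gravity. The curvature scalar is free to fluctuate, and the equation of state is arbitrary. We obtain stability conditions that are necessary and sufficient, apart from marginal cases. We prove that a double layer has a ghost unless its total dipole strength is conserved, and that in the presence of a horizon the ghost generically makes it unstable. Double layers of normal matter that were stable with frozen curvature turn out to be unstable when the jump of the curvature is kept constant. On the other hand, radially stable bubbles of normal matter with subluminal sound speed exist in every $F(R)$ theory with a ghost--free anti-de Sitter vacuum and positive squared scalaron mass.
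\end{abstract}

\section{Introduction}\label{intro}

Thin shells are among the simplest models of self--gravitating matter. In General Relativity they obey the Darmois--Israel conditions \cite{daris}, and Birkhoff's theorem reduces their spherical dynamics to the motion of a particle in a potential. The radial stability of a static shell then depends on the speed of sound of its matter \cite{blp}. Non--spherical perturbations are a separate problem, and they have recently been found to destabilize fluid shells \cite{nonrad}.

In $F(R)$ gravity \cite{rev}, the junction conditions also demand the continuity of the mean curvature of the shell \cite{dss,js1}. Senovilla showed that quadratic $F(R)$ admits a jump of the curvature scalar $R$, supported by a double layer \cite{js1,js2}; later developments can be found in Refs.~\cite{rsv,berezin}. Eiroa and Figueroa Aguirre \cite{efa} constructed the spherical shells that join two regions of constant $R$. They derived a potential $V(a)$ for the shell radius and classified a static shell as stable when $V''(a_0)>0$. In their examples, stable bubbles with the same $R$ on both sides needed exotic matter, while stable bubbles of normal matter appeared among the double layers. The method was then carried over to shells around black holes \cite{efabh}, to other dimensions and to non--constant curvature \cite{efamore}. In this method the bulk geometries are prescribed. However, $F(R)$ gravity has a scalar degree of freedom, the scalaron, with spherical waves that a moving shell can emit. Freezing $R$ selects one particular motion, and it ties the equation of state to the geometry.

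In this article, we remove both restrictions and solve the spherically symmetric linear stability problem for the shells of Refs.~\cite{efa,efabh}. We find that the condition $V''(a_0)>0$ is in general neither necessary nor sufficient. In Sec.~\ref{setup}, we derive the coupled equations for the shell and the scalaron, and their conserved energy. In Sec.~\ref{stab}, we determine which shells have a ghost and we obtain the stability criteria. In Sec.~\ref{appl}, we apply them to bubbles and to shells around black holes. Our conclusions are in Sec.~\ref{conclu}. Throughout, stability refers to spherically symmetric linear perturbations. We set $G=c=1$ and $\kappa=8\pi$.

\section{Thin shells with a dynamical curvature scalar}\label{setup}

\subsection{Static construction}

We write $\phi=F'(R)$. The static backgrounds consist of an inner region ($i=1$, $r\le a_0$) and an outer region ($i=2$, $r\ge a_0$), with the Einstein--Maxwell type metrics \cite{bhfr}
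\begin{equation}
ds^2=-A_i\,dt_i^2+\frac{dr^2}{A_i}+r^2(d\theta^2+\sin^2\theta\, d\varphi^2),\qquad
A_i=1-\frac{2M_i}{r}+\frac{Q_i^2}{\phi_i r^2}-\frac{R_ir^2}{12}.
\label{metric}
\end{equation}
Here $R_i$ is constant and $\phi_i=F'(R_i)$. We consider two settings. In the first, $R_1=R_2=R_0$ and $F$ is any function with $F''(R_0)\ne0$. In the second, $F=R-2\Lambda_i+\alpha R^2$ with $\Lambda_i=R_i/4$, so that the two sides may have different vacuum energies. We assume
\begin{equation}
\phi_i>0,\qquad m^2\equiv\frac13\left(\frac{F'(R_i)}{F''(R_i)}-R_i\right)>0 .
\label{healthy}
\end{equation}
In the quadratic case, $m^2=1/(6\alpha)$ on both sides. The static inner region ends at a regular center or at an event horizon, and the outer one ends at infinity or at a cosmological horizon. Horizons are taken to be simple zeros of $A_i$.

Let $n^\gamma$ be the outward unit normal to the shell, $h_{\mu\nu}$ and $K_{\mu\nu}$ its fundamental forms, $K=K^\mu{}_\mu$, and $[\Upsilon]=\Upsilon_2-\Upsilon_1$. In both settings the junction conditions are \cite{js1,js2}
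\begin{equation}
[h_{\mu\nu}]=0,\qquad [K]=0,\qquad
\kappa S_{\mu\nu}=-[\phi K_{\mu\nu}]+[\partial_n\phi]\,h_{\mu\nu},
\label{junction}
\end{equation}
where $\partial_n=n^\gamma\nabla_\gamma$. The jump $\Delta\equiv[\phi]$ must vanish unless $F$ is quadratic. In the quadratic case $\Delta=2\alpha[R]$ is the strength of the double layer, and $\Delta$ and $K$ also determine its external pressure and flux. The energy density and the pressure of a spherical shell are
\begin{equation}
\kappa\sigma=\Delta K-2[\phi K^\theta{}_\theta]-[\partial_n\phi],\qquad
\kappa p=-[\phi K^\theta{}_\theta]+[\partial_n\phi].
\label{sigmap}
\end{equation}

We define $N_i=\sqrt{A_i(a_0)}$ and $K_i(r)=(\sqrt{A_i})'+2\sqrt{A_i}/r$. A static shell satisfies $K_1(a_0)=K_2(a_0)\equiv K_0$, and
\begin{equation}
\kappa\sigma_0=\left[\frac{\phi A'(a_0)}{2N}\right],\qquad
\kappa p_0=\frac{\phi_1N_1-\phi_2N_2}{a_0}.
\label{static}
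\end{equation}
We exclude the trivial matching $\Delta=p_0=0$. The metric functions obey $A''+4A'/r+2(A-1)/r^2=-R$ and $(rA)'=1-Q^2/(\phi r^2)-Rr^2/4$. These give two identities that we will need:
\begin{align}
\Omega_i\equiv-N_iK_i'(a_0)&=K_0^2-\frac{2K_0N_i}{a_0}+\frac{3N_i^2-1}{a_0^2}+\frac{R_i}{2},
\label{Omega}\\
\frac{Q_i^2}{\phi_ia_0^2}&=1-\frac{R_ia_0^2}{4}+3N_i^2-2a_0K_0N_i .
\label{charge}
\end{align}

\subsection{Equation of state}

The trace of Eq.~(\ref{junction}) is $\kappa(\sigma-2p)=\Delta K-3[\partial_n\phi]$. The relation between $\sigma$ and $p$ found in Ref.~\cite{efa} is the special case $[\partial_n\phi]=0$. Once $R$ can vary, the equation of state has to be supplied by the matter.

There is no flux of bulk matter onto the shell. For a radius $a(\tau)$, with $\tau$ the proper time, the conservation identity of Ref.~\cite{js2} then reads
\begin{equation}
\dot\sigma+\frac{2\dot a}{a}(\sigma+p)=\frac{\Delta}{\kappa}\dot K .
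\label{cons}
\end{equation}
Let $\rho\propto a^{-2}$ be the surface density of particles. We allow $\sigma$, $p$ and $\Delta$ to be any functions of $\rho$ and $K$ for which Eq.~(\ref{cons}) holds identically. This means that they derive from a single function:
\begin{equation}
\sigma=\sigma(\rho,K),\qquad p=\rho\,\sigma_\rho-\sigma,\qquad \Delta=\kappa\,\sigma_K ,
\label{eos}
\end{equation}
where the subscripts denote partial derivatives. An energy that depends on the mean curvature is familiar from the theory of membranes \cite{helfrich}. Only three numbers, evaluated at equilibrium, enter the linear problem:
\begin{equation}
B=\kappa(2\rho^2\sigma_{\rho\rho}-\rho\sigma_\rho),\qquad
\gamma=\kappa\rho\,\sigma_{\rho K},\qquad \chi=\frac{\kappa}{2}\sigma_{KK}.
\label{param}
\end{equation}
If $\sigma_0+p_0\ne0$, then $B=(2\beta-1)\kappa(\sigma_0+p_0)$, where $\beta=(\partial p/\partial\sigma)_K$ is the squared speed of sound. An \emph{ordinary} shell has $\sigma=\sigma(\rho)$, so that $\Delta=\gamma=\chi=0$; this is the only possibility for non--quadratic $F$. A double layer whose jump $[R]$ stays constant, as in Refs.~\cite{efa,efabh}, has $\Delta\neq0$ and $\gamma=\chi=0$.

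\subsection{Perturbations}

In the bulk, the field equations and their trace are
\begin{equation}
\phi\, G_{\mu\nu}=\kappa T_{\mu\nu}+\nabla_\mu\nabla_\nu\phi-g_{\mu\nu}\Box\phi+\tfrac12(F-\phi R)g_{\mu\nu},
\qquad 3\Box\phi=2F-\phi R,
\label{bulk}
\end{equation}
with $T_{\mu\nu}$ the Maxwell tensor. On each side we make the usual conformal change \cite{rev}, which to first order is $\phi=\phi_i(1+2\psi_i)$ and $g_{\mu\nu}=(1-2\psi_i)\hat g_{\mu\nu}$. The trace equation becomes $\Box\psi_i=m^2\psi_i$. With $\tau=N_it_i$, this is
\begin{equation}
\frac{N_i^2}{A_i}\ddot\psi_i=\frac{1}{r^2}\left(r^2A_i\psi_i'\right)'-m^2\psi_i .
\label{KG}
\end{equation}
The field $\psi_i$ drops out of the first equation in (\ref{bulk}). Indeed, its second derivatives cancel, $T_{\mu\nu}/\phi$ is unchanged by the rescaling, and $(F-\phi R)/\phi^2$ is stationary where $2F=\phi R$. Hence $\hat g_{\mu\nu}$ solves the linearized Einstein--Maxwell equations with a cosmological constant. By Birkhoff's theorem it has the form (\ref{metric}), with constant shifts of $M_i$ and $Q_i$. These shifts, and a change in the number of particles, add only time--independent sources to the equations below. They do not affect modes of nonzero frequency, and in non--marginal cases they just displace the equilibrium. We set them to zero.

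We write
\begin{equation}
a=a_0(1+x),\qquad u_i=\psi_i|_{a_0},\qquad \nu_i=\partial_n\psi_i|_{a_0},\qquad y_i=x+u_i,\qquad k=\delta K .
\end{equation}
From now on $\Delta$ denotes the equilibrium value. In the metric $\hat g_{\mu\nu}$, the shell has radius $\hat a=a_0(1+y_i)$ and principal curvatures
\[
\hat K^\theta{}_\theta=\frac{\sqrt{A_i+\dot{\hat a}^2}}{\hat a},\qquad
\hat K^\tau{}_\tau=\frac{\ddot{\hat a}+A_i'/2}{\sqrt{A_i+\dot{\hat a}^2}} .
\]
The physical principal curvatures follow by multiplying by $1+u_i$ and subtracting $\nu_i$. With background values on the right--hand sides, we obtain on each side
\begin{align}
\delta K^\theta{}_\theta&=K^\theta{}_\theta\,u_i-\nu_i+(K^\tau{}_\tau-K^\theta{}_\theta)\,y_i ,
\label{dKtheta}\\
k&=K_0u_i-3\nu_i+w_iy_i,\qquad w_i\equiv\frac{a_0}{N_i}\left(\frac{d^2}{d\tau^2}-\Omega_i\right).
\label{E1}
\end{align}
The condition $[K]=0$ says that $k$ is the same for $i=1,2$. We insert Eq.~(\ref{dKtheta}) in Eq.~(\ref{sigmap}) and use $\kappa(\sigma_0+p_0)=[\phi(K^\tau{}_\tau-K^\theta{}_\theta)]$ and $\delta\Delta=2[\phi u]$. The result is
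\begin{equation}
\kappa\,\delta\sigma=\Delta k-2\kappa(\sigma_0+p_0)x,\qquad
\kappa\,\delta p=[\phi(3\nu-K_0u)]-\kappa(\sigma_0+p_0)x .
\end{equation}
Since $\delta\rho=-2\rho x$, the first relation agrees identically with Eq.~(\ref{eos}). The second must equal $-2\kappa\rho^2\sigma_{\rho\rho}x+(\gamma-\Delta)k$. With the help of Eq.~(\ref{E1}), this condition and the variation of $\Delta=\kappa\sigma_K$ become
\begin{align}
[\phi\, w y]+Bx&=\gamma k, \label{E2}\\
[\phi u]+\gamma x&=\chi k. \label{E3}
\end{align}
Equations (\ref{KG}), (\ref{E1}), (\ref{E2}) and (\ref{E3}) form the complete linear system.

If one imposes $\psi_i=0$, Eq.~(\ref{E1}) reduces to $[w]x=0$. For $N_1\ne N_2$ this is the oscillator $\ddot x=-\frac12V''x$ of Ref.~\cite{efa}, so that
\begin{equation}
V''\equiv V''(a_0)=-2\,\frac{[\Omega/N]}{[1/N]} .
\label{Vpp}
\end{equation}
For $\gamma=\chi=0$, this motion satisfies Eq.~(\ref{E2}) for only one value of $B$. For an ordinary shell that value corresponds to $\beta=1/2$.

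\subsection{Energy and modes}\label{modes}

Let $\mathcal X$ be the space of allowed shell data $\xi=(x,u_1,u_2)$. If $\chi\ne0$, then $\mathcal X=\mathbb C^3$ and Eq.~(\ref{E3}) defines $k$. If $\chi=0$, then $\mathcal X$ is the plane (\ref{E3}) and $k$ acts as a Lagrange multiplier. A configuration is a triple $\Xi=(x,\psi_1,\psi_2)$ whose shell data lie in $\mathcal X$. We define $\mu_i=a_0\phi_i/N_i$ and
\begin{equation}
\|\psi\|_i^2=\frac{3\phi_iN_i}{a_0^2}\int\frac{r^2|\psi_i|^2}{A_i}\,dr,\qquad
W_i=\frac{3\phi_i}{a_0^2N_i}\int r^2\left(A_i|\psi_i'|^2+m^2|\psi_i|^2\right)dr ,
\end{equation}
with the integrals taken over the static region $i$. The kinetic and potential forms are
\begin{align}
I(\Xi)&=\mu_2|y_2|^2-\mu_1|y_1|^2+\|\psi\|_1^2+\|\psi\|_2^2, \label{kin}\\
U(\Xi)&=U_\Sigma(\xi)+W_1+W_2,\qquad
U_\Sigma=K_0[\phi|u|^2]-[\mu\Omega|y|^2]+B|x|^2-\chi|k|^2 .
\end{align}
For a real solution of finite energy, Eq.~(\ref{KG}) shows that the bulk terms of $I(\dot\Xi)+U(\Xi)$ change at the rate $-6[\phi\nu\dot u]$. By Eqs.~(\ref{E1}), (\ref{E2}) and (\ref{E3}), the shell terms change at the rate
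\[
2\gamma k\dot x+2k[\phi\dot u]+6[\phi\nu\dot u]-2\chi k\dot k=6[\phi\nu\dot u].
\]
Therefore the energy $I(\dot\Xi)+U(\Xi)$ is conserved.

We now take a time dependence $e^{-i\omega\tau}$ and set $z=\omega^2$, so that $w_i=-a_0(z+\Omega_i)/N_i$. A solution of Eq.~(\ref{KG}) is \emph{admissible} if $\|\psi\|_i$ is finite and it is regular at the center, when there is one. Such solutions also have finite $W_i$. A \emph{mode} is a nonzero solution of the linear system with admissible $\psi_i$. It is a \emph{growing mode} if $z\notin[0,\infty)$; when $z=-s^2<0$, its growth rate is $s$. Integration by parts shows that a mode satisfies
\begin{equation}
U(\Xi',\Xi)=z\,I(\Xi',\Xi)
\label{green}
\end{equation}
for every configuration $\Xi'$ of finite energy. Here and below, forms with two arguments are antilinear in the first.

We use four standard facts from the Weyl theory of Sturm--Liouville equations \cite{teschl}.
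\begin{itemize}
\item[(i)] For $z\notin[0,\infty)$, each side has one admissible solution up to a factor, and $u_i\neq0$ for it. The functions $L_i(z)$ defined by $\nu_1=L_1u_1$ and $\nu_2=-L_2u_2$ are holomorphic, and
\begin{equation}
3\phi_iL_i(z)|u_i|^2=W_i-z\|\psi\|_i^2 .
\label{Lid}
\end{equation}
\item[(ii)] For $z<0$, this solution minimizes the right--hand side of Eq.~(\ref{Lid}) at fixed $u_i$. Thus $L_i$ is positive and increases with $-z$ and with $m$. The limit $L_i(0)$ gives the infimum of $W_i$. It is computed from the static solution that is regular at the center or horizon, or that vanishes at infinity.
\item[(iii)] $L_i(z)=\sqrt{-z}\,(1+o(1))$ as $z\to\infty$ along the negative or the imaginary axis.
\item[(iv)] On a side with a horizon there is no nonzero admissible solution for $z\ge0$. On a side with a center or an anti-de Sitter infinity, $L_i$ is meromorphic for all $z$. For a flat infinity, $L_2$ is meromorphic below the threshold $z=m^2/N_2^2$, and there is no nonzero admissible solution above it.
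\end{itemize}
Eliminating the bulk fields leaves the following form on $\mathcal X$:
\begin{equation}
H_z(\xi)=U_\Sigma(\xi)-z\left(\mu_2|y_2|^2-\mu_1|y_1|^2\right)+3\phi_1L_1(z)|u_1|^2+3\phi_2L_2(z)|u_2|^2 .
\label{H}
\end{equation}
Its variations with respect to $u_i$ and $x$ reproduce Eqs.~(\ref{E1}) and (\ref{E2}). The growing modes are therefore the null vectors of the $2\times2$ or $3\times3$ matrix $H_z$. Also, $U(\Xi)\ge H_0(\xi)$ by (ii). We call a shell \emph{marginal} if $\det H_0=0$.

\section{Stability of static configurations}\label{stab}

\subsection{Sign of the kinetic energy}

The variable $y_1$ enters Eq.~(\ref{kin}) with a negative sign. From Eq.~(\ref{E3}),
\begin{equation}
\phi_2y_2-\phi_1y_1=(\Delta-\gamma)x+\chi k .
\end{equation}
Hence $y_1$ and $y_2$ are independent linear functions on $\mathcal X$, unless
\begin{equation}
\chi=0\quad\text{and}\quad\gamma=\Delta .
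\label{tied}
\end{equation}
This condition is equivalent to $\delta(a^2[\phi])=0$, the conservation of the total dipole strength. It holds for ordinary shells, and for double layers with $\sigma=\sigma_{\rm f}(\rho)+{\rm const}\times\rho K$. When it holds, $\phi_1y_1=\phi_2y_2$ and
\begin{equation}
\mu_2|y_2|^2-\mu_1|y_1|^2=\frac{\kappa a_0^2\,\phi_1\,p_0}{\phi_2N_1N_2}\,|y_1|^2 .
\end{equation}
Suppose that Eq.~(\ref{tied}) holds and $p_0\ge0$. Then $I\ge0$, and $I=0$ forces $\psi_i=0$ and $p_0x=\Delta x=0$, so that $\Xi=0$. In every other case the shell terms of $I$ can be made negative. The bulk terms cannot compensate for them, because profiles concentrated near the shell have arbitrarily small norm at fixed $u_i$. We have shown the following.

\begin{result}
The kinetic energy is positive if and only if the total dipole strength is conserved, Eq.~(\ref{tied}), and $p_0\ge0$. Otherwise the energy is unbounded below, and we say that the shell has a ghost. In particular, every double layer with constant $[R]\neq0$ has a ghost, whatever its energy density and pressure.
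\end{result}

\subsection{Shells without a ghost}

Since $I>0$, Eq.~(\ref{green}) implies that $z$ is real. For $z<0$, (ii) gives $H_z(\xi)>H_0(\xi)$ for all $\xi\neq0$, so there is no growing mode if $H_0\ge0$. By (iii), $H_z$ is positive definite for large $-z$. Therefore, if $H_0$ has a negative eigenvalue, $\det H_z$ vanishes at some $z<0$. Finally, if $H_0>0$, energy conservation and $U\ge H_0$ bound $\xi$, $W_i$ and $I(\dot\Xi)$ for all times. With $Y=\phi_1y_1=\phi_2y_2$, we arrive at an explicit criterion.

\begin{result}\label{R2}
A shell without a ghost has no growing mode if and only if
\begin{equation}
H_0=-a_0\left[\frac{\Omega}{\phi N}\right]|Y|^2+B|x|^2
+\phi_1\big(3L_1(0)-K_0\big)|u_1|^2+\phi_2\big(3L_2(0)+K_0\big)|u_2|^2
\label{H0}
\end{equation}
is non--negative for all $x$ and $Y$, where $u_i=Y/\phi_i-x$. If $H_0$ is positive definite, all perturbations of finite energy remain bounded.
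\end{result}

For an ordinary shell of normal matter we have $\sigma_0=2p_0>0$, and so $\lambda\equiv N_1-N_2>0$. We define
\begin{equation}
\mathcal V=\frac{a_0^2V''}{6N_1N_2},\qquad b=2\beta-1,\qquad \ell=\frac{a_0}{\lambda}\big(L_1(0)+L_2(0)\big).
\end{equation}
Then $H_0=(3\phi_1\lambda/a_0)\left(\mathcal V|y_1|^2+b|x|^2+\ell|y_1-x|^2\right)$, which is positive definite if and only if
\begin{equation}
b+\ell>0\qquad\text{and}\qquad \mathcal V+\frac{b\,\ell}{b+\ell}>0 .
\label{crit}
\end{equation}
For $\beta=1/2$ the scalaron decouples and we recover the condition $V''>0$. For $m\to\infty$ we have $\ell\to\infty$, and we obtain $\mathcal V+b>0$, the criterion for the same shell in General Relativity. Since $b\ell/(b+\ell)=b-b^2/(b+\ell)$, a scalaron of finite mass always lowers the margin of stability when $\beta\ne1/2$.

\subsection{Shells with a ghost}\label{ghost}

Let $\mathcal X_0\subset\mathcal X$ be the hyperplane $y_1=0$. Every nonzero configuration with $y_1=0$ has $I>0$. We fix a vector $\xi_0\in\mathcal X$ with $y_1=1$ and $y_2=\Theta$. We take $\Theta=\phi_1/\phi_2$ if Eq.~(\ref{tied}) holds, in which case $p_0<0$, and $\Theta=0$ otherwise. In both cases $\mu_2\Theta^2<\mu_1$.

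For large $-z$, (iii) shows that $H_z$ is positive definite on $\mathcal X_0$ and that $H_z(\xi_0)<0$. So $H_z$ is then nondegenerate, with exactly one negative eigenvalue. By continuity, two consequences follow.
\begin{itemize}
\item[(a)] If $H_z$ is positive definite at $z=-s_0^2$, there is a growing mode with $s>s_0$.
\item[(b)] If the shell is not marginal and the number of negative eigenvalues of $H_0$ differs from one, there is a growing mode.
\end{itemize}

Next we show that there is always a mode with $I\le0$. This is an instance of Pontryagin's theorem on spaces with an indefinite metric \cite{pontryagin}, and we give a direct proof. Let ${\rm Im}\,z>0$. By Eq.~(\ref{Lid}), ${\rm Im}\,H_z=-I\,{\rm Im}\,z$, where $I$ is evaluated on the admissible fields with the given shell data. Hence $H_z$ is nondegenerate on $\mathcal X_0$. There is then a unique vector $\xi(z)$, holomorphic in $z$, with $y_1=1$ and $H_z(\eta,\xi(z))=0$ for all $\eta\in\mathcal X_0$. We define
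\begin{equation}
D(z)=H_z(\xi(z))=H_z(\xi_0,\xi(z)),\qquad f(z)=z-\frac{D(z)}{\mu_1}.
\end{equation}
The vector $\xi(z)$ solves the shell equations up to terms proportional to $D(z)$. Moreover,
\begin{equation}
\frac{{\rm Im}\,f(z)}{{\rm Im}\,z}=1+\frac{I}{\mu_1}
=\frac{\mu_2|y_2|^2+\|\psi\|_1^2+\|\psi\|_2^2}{\mu_1}>0 ,
\label{Imf}
\end{equation}
so $f$ maps the upper half--plane holomorphically into itself. The Denjoy--Wolff and Julia--Carath\'eodory theorems \cite{shapiro} state that any such map has at least one of three properties:
\begin{enumerate}
\item It has a fixed point in the upper half--plane.
\item It satisfies ${\rm Im}\,f(z)\ge{\rm Im}\,z$ everywhere.
\item There is a real $z_*$ such that, as $\zeta\to0^+$, $f(z_*+i\zeta)\to z_*$ and ${\rm Im}\,f(z_*+i\zeta)/\zeta$ tends to a limit not larger than one.
\end{enumerate}
In the first case $D=0$ at the fixed point. This gives a growing mode, with $I=0$ by Eq.~(\ref{green}).

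The second case does not occur. For $z=i\zeta$ and $\zeta\to\infty$, (iii) gives
\[
D=H_z(\xi_0,\xi(z))=i\zeta(\mu_1-\mu_2\Theta^2)+O\big(\sqrt\zeta\,|\xi(z)|\big).
\]
Comparing imaginary parts with $D=H_z(\xi(z))$, we find
\[
\zeta\mu_2\left(|y_2|^2-\Theta^2\right)-3\sum_i\phi_i\,{\rm Im}L_i\,|u_i|^2=O\big(\sqrt\zeta\,|\xi(z)|\big).
\]
The first term is non--negative, and $-{\rm Im}L_i\sim\sqrt{\zeta/2}$. Thus $|u_1|^2+|u_2|^2=O(|\xi|)$. Since $x=1-u_1$, the vector $\xi(z)$ is bounded. It follows that $I=-{\rm Im}D/\zeta\to\mu_2\Theta^2-\mu_1<0$, which by Eq.~(\ref{Imf}) contradicts the second property.

In the third case $D\to0$, and Eq.~(\ref{Imf}) shows that the norms $\|\psi\|_i$ stay bounded as $z\to z_*$. The radial equation is regular near the shell, so $u_i$ and $\nu_i$ are bounded too, and hence also $x$ and $k$. Along a subsequence these data converge, and the fields converge uniformly on compact sets. By Fatou's lemma the limit is admissible and has $I\le0$. It has $y_1=1$, and it solves all the shell equations because $D\to0$. It is therefore a mode, with eigenvalue $z_*$.

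We conclude that, if there is no growing mode, there is a mode with real $z_*\ge0$ and $I\le0$. If the shell is not marginal, then $z_*>0$, and by (b) $H_0$ has exactly one negative eigenvalue.

These conditions are also sufficient. Let $\Xi_*$ be a mode with $z_*>0$ and $I\le0$, so that $U(\Xi_*)\le0$, and suppose that there is a growing mode $\Xi$. By Eq.~(\ref{green}), the two modes are orthogonal with respect to both $I$ and $U$. If $I(\Xi)\le0$, then $I\le0$ on the plane that they span. This is impossible, because the plane contains a nonzero element with $y_1=0$. If $I(\Xi)>0$, then $z$ is real and negative, so $U\le0$ on that plane. But the plane contains a nonzero element whose shell data lie in a hyperplane where $H_0$ is positive definite, and $U>0$ for that element. Both options are contradictory, which proves our second criterion.

\begin{result}\label{R3}
A shell with a ghost has either a growing mode, or a mode with real frequency and $I\le0$. If it is not marginal, it is free of growing modes if and only if $H_0$ has exactly one negative eigenvalue and there is a mode with $z>0$ and $I\le0$.
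\end{result}

\subsection{Ghosts in the presence of a horizon}

Suppose that a shell with a ghost has no growing mode, and that side $h$ has a horizon. Let $j$ be the other side. By (iv), the mode with $z\ge0$ and $I\le0$ has $\psi_h\equiv0$. Then $k=w_hx$. Also $x\ne0$, since otherwise Eq.~(\ref{E3}) would give $u_j=0$, hence $y_1=0$ and $I>0$. We set $x=1$.

Equations (\ref{E3}) and (\ref{E1}) now give $u_j=P_1(z)$ and $\nu_j=P_2(z)$, where $P_1$ and $P_2$ are polynomials that do not involve $B$. They cannot both vanish identically. If they did, we would have $\gamma=\chi=0$ and $w_1\equiv w_2$; then $N_1=N_2$ and, by Eq.~(\ref{Omega}), $R_1=R_2$, which is the trivial matching. Apart from their finitely many common zeros, side $j$ must carry a nonzero admissible solution with these data. By (iv), $z$ is then the threshold, a pole of $L_j$, or a zero of the meromorphic function $P_2+(-1)^jL_jP_1$. This function does not vanish identically, because $L_j$ is not rational by (iii). So only countably many values of $z$ are possible, and Eq.~(\ref{E2}) fixes $B$ for each of them.

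For constant $[R]$ we can say more. Equation (\ref{E3}) then gives $u_1=u_2=0$, so that $y_1=y_2=1$ and $I\ge\mu_2-\mu_1$. This contradicts $I\le0$ when $\mu_2>\mu_1$.

\begin{result}\label{R4}
Consider a shell with a ghost, in a spacetime with an event horizon or a cosmological horizon. For any $\gamma$ and $\chi$, it has a growing mode for all but countably many values of $B$. A double layer with constant $[R]$ and $\phi_2N_1>\phi_1N_2$ has a growing mode for every value of $B$.
\end{result}

\section{Bubbles and shells around black holes}\label{appl}

A bubble has $M_1=Q_1=0$, and we write $M=M_2$ and $Q=Q_2$. In this case $R_1a_0^2=12(1-N_1^2)$, and
\begin{equation}
a_0K_0=3N_1-\frac1{N_1},\qquad a_0^2\Omega_1=1+\frac1{N_1^2}.
\end{equation}
With $\lambda=N_1-N_2$, Eqs.~(\ref{Omega}), (\ref{charge}) and (\ref{Vpp}) give
\begin{equation}
\frac{Q^2}{\phi_2a_0^2}=\lambda\left(3\lambda-\frac{2}{N_1}\right)-\frac{a_0^2[R]}{4},\qquad
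\frac{a_0^2V''}{2}=1-\frac{1}{N_1^2}-3N_1\lambda-\frac{a_0^2N_1[R]}{2\lambda}.
\label{bubble}
\end{equation}
If $\lambda>0$ and $[R]\ge0$, then $Q^2\ge0$ requires $3N_1\lambda\ge2$, and so $V''<0$. Thus a bubble with $\lambda>0$ can have $V''>0$ only if $R_1>R_2$, in agreement with the plots of Ref.~\cite{efa}.

\subsection{The same curvature scalar $R_0$}

We consider ordinary shells. Bubbles of normal matter have $\lambda>0$ and hence $\mathcal V<0$. By Eq.~(\ref{crit}), they are unstable for $\beta\le1/2$. Stiffer matter can stabilize them.

Let $Q=0$, so that $\lambda=2/(3N_1)$. Let also $R_0<0$ and $N_1^2\ge4/3$. Then
\[
\mathcal V=-\frac{1+N_1^{-2}}{3N_1^2-2},\qquad \frac{2M}{a_0}=\frac43-\frac{4}{9N_1^2}\ge1 .
\]
The last inequality implies $A_2(r)\ge N_2^2r^2/a_0^2$ for $r\ge a_0$. We drop the mass term in $W_2$ and apply the Cauchy--Schwarz inequality to $u_2=-\int\psi_2'\,dr$, which gives
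\begin{equation}
L_2(0)\ge\left(a_0^2N_2\int_{a_0}^\infty\frac{dr}{r^2A_2}\right)^{-1}\ge\frac{3N_2}{a_0},
\qquad\text{so that}\qquad \ell\ge\frac32(3N_1^2-2).
\end{equation}
This bound does not depend on $m$. By Eq.~(\ref{crit}), the bubble is stable whenever $\beta>1/2$ and
\begin{equation}
\frac{1}{2\beta-1}+\frac{2}{3(3N_1^2-2)}<\frac{3N_1^2-2}{1+N_1^{-2}} .
\end{equation}
The inequality holds for all large $N_1$, that is, for all large radii.

\begin{result}
Take any $F(R)$ theory with a vacuum $R_0<0$ satisfying Eq.~(\ref{healthy}), and any $\beta>1/2$. Then all sufficiently large uncharged bubbles are stable. They have $\sigma_0=2p_0>0$ and $V''<0$.
\end{result}

For example, the bubble with $R_0a_0^2=-12$ and $M=5a_0/9$ is stable for all $\beta>7/10$. For $\beta\le1$ it satisfies the dominant energy condition and has a causal speed of sound.

The scalaron can also have the opposite effect. For $R_0=Q=0$ the bubble has $a_0=9M/4$ and $\mathcal V=-2$, so in General Relativity it is stable for $\beta>3/2$. As $m\to0$, the static solutions tend to a constant inside and to $\ln(1-2M/r)$ outside, which gives $\ell\to2/\ln3<2$. Since $b\ell/(b+\ell)<\ell$ whenever $b+\ell>0$, no equation of state can stabilize this bubble if the scalaron is light enough.

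Bubbles of exotic matter have $p_0<0$ and therefore a ghost. For $R_0>0$, Result \ref{R4} shows that those with $V''>0$ are unstable for all but countably many values of $\beta$. The value $\beta=1/2$, implicit in Ref.~\cite{efa}, is one of the exceptions.

\subsection{Different curvature scalars $R_1$ and $R_2$}

We first take $[R]$ constant. Then $\phi_1u_1=\phi_2u_2\equiv v$, and for $z=-s^2$,
\begin{equation}
H_z=\phi_2w_2|y_2|^2-\phi_1w_1|y_1|^2+B|x|^2+C|v|^2,\qquad
C=\frac{3L_1-K_0}{\phi_1}+\frac{3L_2+K_0}{\phi_2}.
\label{Hdl}
\end{equation}
In the variables $(x,v)$, the first diagonal entry is $[\phi w]+B$ and
\begin{equation}
\det H_z=\big([\phi w]+B\big)C+B\,[w/\phi]-\frac{\Delta^2w_1w_2}{\phi_1\phi_2}.
\label{det}
\end{equation}
We will also use the bound $L_2\ge s$. To prove it, insert $A_2\psi'^2+s^2N_2^2\psi^2/A_2\ge-sN_2(\psi^2)'$ in Eq.~(\ref{Lid}) and integrate by parts.

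Consider a bubble with $\lambda>0$ and $V''>0$. We have seen that $R_1>R_2$, so $\phi_2<\phi_1$. At $s^2=\Omega_1$ we have $w_1=0$, and by Eq.~(\ref{Vpp}),
\[
w_2=[w]=\frac{a_0\lambda}{N_1N_2}\left(\Omega_1+\frac{V''}{2}\right)>0 .
\]
If $K_0\ge0$, then $C>0$ because $\phi_2<\phi_1$. If $K_0<0$, then $|K_0|<1/(a_0N_1)<s\le L_2$, and again $C>0$. So for $B\ge0$ the form (\ref{Hdl}) is positive definite, and statement (a) of Sec.~\ref{ghost} applies.

\begin{result}
Every bubble with constant $[R]$, $N_1>N_2$, $V''>0$, $\sigma_0+p_0>0$ and $\beta\ge1/2$ is unstable, for any charge and any asymptotics. It has a growth rate larger than $a_0^{-1}\sqrt{1+N_1^{-2}}$.
\end{result}

For small $\alpha$ the restrictions on $\beta$ and $V''$ can be dropped, and the inner region may contain a black hole. Fix $a_0$, $A_1$ and $A_2$, with $\lambda>0$ and $[R]\ne0$. Let $\alpha\to0^+$ with $B$ bounded, and put $s=q/\Delta^2$ with $q>0$ fixed. Then $m/s\to0$ and $L_i/s\to1$. The lower bound for this limit follows from (iii) and the monotonicity in $m$. The upper bound follows from (ii), with a trial function that decays at the rate $s$ in proper distance. Equation (\ref{det}) gives
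\[
\Delta^6\det H_z\;\longrightarrow\;\frac{a_0q^3}{N_1N_2}\,(6\lambda-a_0q),
\]
which changes sign at $q=6\lambda/a_0$. Since $\kappa\sigma_0\to2\lambda/a_0$, there is a growing mode with
\begin{equation}
s=\frac{3\kappa\sigma_0}{4\alpha^2[R]^2}\,\big(1+o(1)\big).
\label{runaway}
\end{equation}
The rate is the inertia divided by the square of the scalar dipole strength. This resembles the runaway of a radiating point charge \cite{dirac}.

The same backgrounds behave differently if the total dipole strength is conserved. For small $\alpha$ they have $p_0>0$ and no ghost. As $\alpha\to0^+$, the numbers $L_i(0)$ diverge, while the terms of $H_0$ with $u_i=0$ tend to $(3\lambda/a_0)(\mathcal V+b)|x|^2$. By Result \ref{R2}, these shells are stable for small $\alpha$ whenever $\mathcal V+b>0$.

As an explicit example, we take
\[
R_1=0,\qquad Q=0,\qquad a_0=3M,\qquad R_2a_0^2=-4/3,\qquad \alpha=M^2/10,
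\]
where $\alpha/M^2$ has the value used in Ref.~\cite{efa}. In units with $a_0=1$ we have $N_1=\phi_1=1$, $N_2=2/3$, $\phi_2=131/135$, $K_0=\Omega_1=2$, $\Omega_2=1$ and $m^2=15$. This bubble has $V''=2>0$, $0<p_0<\sigma_0$ and $B=2\beta-1$. The inner solution gives $L_1=\sqrt{s^2+m^2}\,\coth\sqrt{s^2+m^2}-1$.

With constant $[R]$, let $s=10^3$ and $\beta\ge0$. Then $[\phi w]+B>4.5\times10^5$, $C>5.9\times10^3$ and $B[w/\phi]>-6\times10^5$, while $\Delta^2w_1w_2/\phi_2<1.5\times10^9$. Thus $H_z$ is positive definite, and the bubble has a growth rate above $10^3/a_0$ for every $\beta\ge0$. This includes the value $\beta=41/90$, for which the oscillation with frozen curvature is an exact linear solution.

With conserved total dipole strength, Eq.~(\ref{H0}) becomes
\[
H_0=\left(2-\frac{3}{2\phi_2}\right)|Y|^2+B|x|^2+\big(3L_1(0)-2\big)|u_1|^2+\phi_2\big(3L_2(0)+2\big)|u_2|^2 .
\]
Since $\phi_2>3/4$ and $L_1(0)>\sqrt{15}-1$, the same bubble is now stable for every $\beta\ge1/2$.

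Finally, Ref.~\cite{efabh} reports a stable uncharged shell of normal matter around a black hole, for $M_1=0.5$, $R_1=0.39$, $R_2=0.3$ and $\alpha=0.1$, in units with $M_2=1$. Here $(\phi_1/\phi_2)^2=(1.078/1.06)^2<1.035$, and $A_2>0$ requires $r<5$. The function
\[
A_1-1.035\,A_2=-0.035+\frac{1.07}{r}-0.006625\,r^2
\]
is decreasing and is positive at $r=5$. Hence $\phi_2N_1>\phi_1N_2$ at every allowed radius. By Result \ref{R4}, this shell with constant $[R]$ is unstable for every speed of sound.

\section{Conclusions}\label{conclu}

We have analyzed the spherical perturbations of thin shells between regions of constant curvature scalar in $F(R)$ gravity, with the scalaron included and with a general equation of state $\sigma(\rho,K)$. The bulk response enters through two functions $L_i(z)$, and the problem reduces to a matrix of size at most three. The kinetic energy is positive exactly when the pressure is non--negative and the total dipole strength $a^2[F'(R)]$ is conserved. In that case stability is decided by the static form (\ref{H0}). For ordinary shells it gives the inequalities (\ref{crit}), which contain the condition $V''>0$ and the criterion of General Relativity as special cases. All other shells have a ghost. They avoid exponential growth only if the ghost forms a normalizable mode of real frequency, and in the presence of a horizon this requires fine tuning.

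These results change the picture obtained with frozen curvature. Stable bubbles do not need exotic matter or a double layer, since ordinary ones exist in any theory with an anti-de Sitter vacuum obeying Eq.~(\ref{healthy}). Double layers with constant $[R]$ always have a ghost, and we have shown that broad classes of them with $V''>0$ are unstable. Stable double layers of normal matter do exist when $[R]$ scales as the inverse of the area. The conserved quantity is then proportional to the jump across the shell of the Wald entropy $\pi a^2F'(R)$ \cite{jkm}.

Our analysis is linear and is restricted to backgrounds of constant curvature scalar. The stability statements do not cover non--spherical perturbations, which in view of Ref.~\cite{nonrad} may still destabilize these shells. The rate (\ref{runaway}) is a property of the model of zero thickness, and a layer thicker than $1/s$ would need a separate treatment.

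\begin{thebibliography}{99}

\bibitem{daris} G. Darmois, M\'emorial des Sciences Math\'ematiques, Fasc. XXV (Gauthier-Villars, Paris, 1927); W. Israel, Nuovo Cimento B \textbf{44}, 1 (1966); \textbf{48}, 463(E) (1967).

\bibitem{blp} P.R. Brady, J. Louko, and E. Poisson, Phys. Rev. D \textbf{44}, 1891 (1991).

\bibitem{nonrad} H. Yang, B. Bonga, and Z. Pan, Phys. Rev. Lett. \textbf{130}, 011402 (2023); T. Pitre, B. Schneider, and E. Poisson, arXiv:2604.05980.

\bibitem{rev} A. De Felice and S. Tsujikawa, Living Rev. Relativity \textbf{13}, 3 (2010); T.P. Sotiriou and V. Faraoni, Rev. Mod. Phys. \textbf{82}, 451 (2010).

\bibitem{dss} N. Deruelle, M. Sasaki, and Y. Sendouda, Prog. Theor. Phys. \textbf{119}, 237 (2008).

\bibitem{js1} J.M.M. Senovilla, Phys. Rev. D \textbf{88}, 064015 (2013).

\bibitem{js2} J.M.M. Senovilla, Class. Quantum Gravity \textbf{31}, 072002 (2014).

\bibitem{rsv} B. Reina, J.M.M. Senovilla, and R. Vera, Class. Quantum Gravity \textbf{33}, 105008 (2016); E.F. Eiroa, G. Figueroa Aguirre, and J.M.M. Senovilla, Phys. Rev. D \textbf{95}, 124021 (2017); J.M.M. Senovilla, arXiv:2603.04645.

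\bibitem{berezin} V.A. Berezin, V.I. Dokuchaev, Yu.N. Eroshenko, and A.L. Smirnov, arXiv:2008.01813.

\bibitem{efa} E.F. Eiroa and G. Figueroa Aguirre, Eur. Phys. J. C \textbf{78}, 54 (2018), arXiv:1711.02583.

\bibitem{efabh} E.F. Eiroa and G. Figueroa Aguirre, arXiv:1812.03876.

\bibitem{efamore} E.F. Eiroa and G. Figueroa-Aguirre, arXiv:2005.10694; arXiv:2011.14952; arXiv:2110.07562.

\bibitem{bhfr} A. de la Cruz-Dombriz, A. Dobado, and A.L. Maroto, Phys. Rev. D \textbf{80}, 124011 (2009); \textbf{83}, 029903(E) (2011).

\bibitem{helfrich} W. Helfrich, Z. Naturforsch. C \textbf{28}, 693 (1973).

\bibitem{teschl} G. Teschl, \textit{Mathematical Methods in Quantum Mechanics}, 2nd ed., Chap. 9 (American Mathematical Society, Providence, 2014).

\bibitem{pontryagin} L.S. Pontryagin, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{8}, 243 (1944).

\bibitem{shapiro} J.H. Shapiro, \textit{Composition Operators and Classical Function Theory}, Chaps. 4 and 5 (Springer, New York, 1993).

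\bibitem{dirac} P.A.M. Dirac, Proc. R. Soc. London A \textbf{167}, 148 (1938).

\bibitem{jkm} T. Jacobson, G. Kang, and R.C. Myers, Phys. Rev. D \textbf{52}, 3518 (1995).

\end{thebibliography}

\end{document}
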